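# Secret Key-based Identification and Authentication at Arbitrary Error and Secrecy Levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kittichokechai and Caire found the tradeoff between identification, compression, privacy leakage and secret key rates for finite sources with vanishing error. We determine this tradeoff for every error level $\epsilon<1$ and every secrecy level $\delta$, for general alphabets, and with noisy enrollment. When $\epsilon+\delta<1$, the identification, compression and key rates obey a strong converse. The leakage rate does not, and we give its exact dependence on $(\epsilon,\delta)$. For finite alphabets the strong converse is exponential. We also give a single-letter bound on the exponent of the success probability and prove that it is exact in three regimes. Finally, we show that the known formula for the false acceptance exponent fails as stated, and we prove a corrected version.

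## I. Introduction

Consider a database in which each of $K$ users enrolls a measurement of a biometric identifier. Enrollment produces a stored template and a secret key. Later, an unknown user presents a new measurement, from which the system must recover the user's index and key. An adversary reads the database and holds its own measurement of that user's identifier.

Kittichokechai and Caire [1, Theorem 1] characterized the achievable identification, compression, leakage and key rates by a single-letter region $\mathcal R_1$. They assume finite alphabets, noiseless enrollment, and vanishing error and key leakage rate. Their converse uses Fano's inequality, so it does not determine what is possible at a fixed false rejection probability. We answer this question, and then study how fast performance decays outside $\mathcal R_1$.

### Related Work

The model of [1] extends that of Ignatenko and Willems [2]. Noisy enrollment was later treated for one user with adversarial side information by Günlü et al. [3]. Yachongka and Yagi [4] treated many users without such side information, including strong secrecy. Gaussian sources appear in [5]. All these regions are for vanishing error.

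Strong converses are known for several simpler problems. Tyagi and Watanabe proved them for key agreement without adversarial side information and for the finite wiretap channel [6]. Graves and Wong [7] showed how the wiretap capacity depends on the error level when leakage is measured by mutual information. Zhou et al. [8] proved an exponential strong converse for identification without secrecy. Exact strong converse exponents were found for source coding with side information in [9], [10]. Cheng, Hirche and Tomamichel [11] recently found the exponent of the quantum wiretap channel as a regularized formula.

We use the change of measure of Gu and Effros [12] and [6], Oohama's relaxation of Markov constraints [13] as developed in [9], [10], and Cuff's likelihood encoder and soft covering [14]. Our auxiliary variables are those of [1]. Equation (12) below plays the role of the Wasserstein continuity of entropy [15], but needs only finite mutual information.

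### Contribution and Organization

Section II determines the region for all $(\epsilon,\delta)$, with no degradedness assumption. Section III studies the success exponent. Its formula is exact in three regimes, but not for all sources and rates. Section IV gives a counterexample to [1, Theorem 2] and a corrected theorem.

*Notation:* Logarithms are natural, boldface denotes length-$n$ sequences, $[a]^+=\max\{a,0\}$, and $\imath$ denotes information density. Under any law $\mu$ we write
$$h(Y|A)=-D(\mu_{Y|A}\|P_Y|\mu_A),$$
where $P_Y$ is the source marginal. For tuples, the reference measure is the product of the source marginals. Like entropy, $h$ obeys the chain rule and decreases under conditioning, and $I(A;Y)=h(Y)-h(Y|A)$. We use three standard facts.

* **(F1)** Conditioning on a finite label changes a mutual information by at most the entropy of the label.
* **(F2)** If a joint law changes by $o(1)$ in total variation, the conditional entropy of a variable with $e^{O(n)}$ values changes by $o(n)$.
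* **(F3)** Csiszár's sum identity [16]: with $A_i=(\Theta,Y_{i+1}^n,Z^{i-1})$, we have $h(\mathbf Y|\Theta)-h(\mathbf Z|\Theta)=\sum_i[h(Y_i|A_i)-h(Z_i|A_i)]$.

## II. Identification/Authentication at Fixed Error and Secrecy Levels

### A. Problem Formulation

Let $B$ be the identifier, $X$ the enrollment measurement, $Y$ the authentication measurement, and $Z$ the adversary's measurement. The alphabets are standard Borel, and
$$P_{BXYZ}=P_BP_{X|B}P_{YZ|B},\qquad I(X;Y)<\infty,\qquad I(B;Z)<\infty .$$
Sequences are i.i.d. and users are independent. The model of [1] is the case $B=X$ with finite alphabets.

The presenting user $W$ is uniform on $[1:K]$. The symbols $\mathbf B,\mathbf X,\mathbf Y,\mathbf Z,S$ refer to that user.

**Definition 1.** A code has, for each user $w$, a stochastic encoder that maps $\mathbf X(w)$ to $(M(w),S(w))\in\mathcal M\times\mathcal S$, where both sets are finite. Encoders use independent randomness. A decoder $g$ maps the database $\bar M=(M(1),\dots,M(K))$ and $\mathbf Y$ to an estimate $(\hat W,\hat S)$ or to a rejection. Put $T=(W,\bar M)$ and
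$$\epsilon_n=\max_w\mathbb P\big((\hat W,\hat S)\ne(W,S)\mid W=w\big),\qquad L_n=\max_w\tfrac1nI(\mathbf B;\bar M,\mathbf Z|W=w),$$
$$\delta_n=\max_w d_{\rm TV}\big(P_{S\bar M\mathbf Z|W=w},\ \mathrm{unif}_{\mathcal S}\times P_{\bar M\mathbf Z|W=w}\big).$$

**Definition 2.** The region $\mathcal R(\epsilon,\delta)$ consists of the tuples $(R_I,R_C,L,R_S)\in\mathbb R_+^4$ for which some sequence of codes satisfies
$$\liminf\tfrac1n\log K\ge R_I,\qquad\limsup\tfrac1n\log|\mathcal M|\le R_C,\tag{1}$$
together with $\liminf\frac1n\log|\mathcal S|\ge R_S$, $\limsup L_n\le L$, $\limsup\epsilon_n\le\epsilon$ and $\limsup\delta_n\le\delta$.

This region is closed, by a diagonal argument. We do not measure the key rate by $H(S)$ as in [1]. For $\epsilon>0$, an encoder could make $H(S)$ arbitrarily large by occasionally emitting a long random key.

### B. Results

Write $\kappa=I(V;Y|U)-I(V;Z|U)$. Let $\mathcal R_1$ be the closure of the set of tuples in $\mathbb R_+^4$ satisfying
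$$R_I\le I(U;Y),\quad R_C\ge R_I+I(V;X)-I(V;Y),\quad L\ge I(B;V,Z)-\kappa,\quad R_S\le\kappa\tag{2}$$
for some chain $U-V-X-B-(Y,Z)$ with $I(V;X)<\infty$. We may take $U$ to be a function of $V$. For $B=X$ and finite alphabets, this is the region of [1]. Define
$$\Lambda(R_I,R_C,R_S)=\min\{L:(R_I,R_C,L,R_S)\in\mathcal R_1\},$$
with $\min\emptyset=\infty$.

**Theorem 1.** *Let $0\le\epsilon<1$ and $0\le\delta\le1$. Put $\pi_1=[1-\epsilon-\delta]^+$ and $\pi_2=1-\epsilon-\pi_1$. Then $\mathcal R(\epsilon,\delta)$ is the set of tuples in $\mathbb R_+^4$ such that*
$$L\ \ge\ \pi_1\,\Lambda(R_I,R_C,R_S)+\pi_2\,\Lambda(R_I,R_C,0)+\epsilon\,I(B;Z),\tag{3}$$
*where $0\cdot\infty=0$.*

**Remark 1 (Special cases).** We have $\mathcal R(0,0)=\mathcal R_1$. For $\epsilon+\delta<1$, the achievable triples $(R_I,R_C,R_S)$ are exactly those of $\mathcal R_1$. Taking $R_I=0$ and $B=X$ gives a strong converse for rate-limited one-way key agreement [17] with a general eavesdropper. For $\epsilon+\delta\ge1$, the key rate is unconstrained.

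**Remark 2 (Approximate feasibility).** Suppose a nonnegative tuple satisfies (2) up to an error $\eta$ in each inequality. Then it is within $\eta$ of $\mathcal R_1$ in the maximum norm. If $\kappa\ge0$, adjust each coordinate by at most $\eta$. If $\kappa<0$, first replace $V$ by $U$, which makes $\kappa=0$ and weakens the other inequalities.

The proofs use laws that need not agree with the source.

**Definition 3.** A *test law* is a law $Q$ of $(U,V,X,Y,Z)$ in which $U$ is a function of $V$, and $I(V;X)$, $I(V,X;Y)$, $I(V,X;Z)$ are finite, as are
$$d=D(Q_X\|P_X),\qquad c=D(Q_{Y|VX}\|P_{Y|X}|Q_{VX})+D(Q_{Z|VX}\|P_{Z|X}|Q_{VX}).$$
For $r,t\ge0$, the triple $(Q,r,t)$ has *cost* $d+c+t$. It *supports* $(R_I,R_C,L,R_S)$ if, under $Q$,
$$\begin{aligned}&r\le I(U;Y),\qquad R_I\le r+d+t,\qquad R_S\le\kappa,\\ &R_C\ge r+I(V;X)-I(V;Y)-t,\qquad L\ge I(X;V,Z)-\kappa-t.\end{aligned}\tag{4}$$

*Proof of Theorem 1.*

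**Achievability.**

*1) Codebook generation.* We describe the codebook for a general test law, since it is used again in Section III. Fix $\gamma>0$ and $r,t,a_0,a_1,a_2\ge0$ with
$$\begin{aligned}a_2&\le I(V;Y|U),& r+a_1+a_2&\le I(V;Y),\\ a_0+a_1+t&\ge I(U;X),& a_0+a_1+a_2+t&\ge I(V;X).\end{aligned}\tag{5}$$
Let $\sigma=[a_2-I(V;Z|U)-2\gamma]^+$. The indices $m,m',s,s'$ range over sets of respective sizes
$$N_0=\lceil e^{n(a_0+3\gamma)}\rceil,\quad N_1=\lceil e^{n(a_1-\gamma)}\rceil,\quad N_S=\lceil e^{n\sigma}\rceil,\quad N'=\lceil e^{n(a_2-\gamma-\sigma)}\rceil .$$
Draw the words $\mathbf u(m,m')$ independently from $Q_U^n$. Draw the words $\mathbf v(m,m',s,s')$ conditionally independently from $Q^n_{V|U}(\cdot|\mathbf u(m,m'))$. Call this codebook $\mathcal C$.

Under the *ideal law* $\Gamma$, the indices $(M,M',S,S')$ are uniform, and $(\mathbf X,\mathbf Y,\mathbf Z)$ is the output of $Q^n_{XYZ|V}$ on the selected word $\mathbf V$.

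A template $m$ *accepts* $\mathbf y$ if some word with first index $m$ satisfies
$$\imath(\mathbf v;\mathbf y)\ge n[I(V;Y)-\gamma/2],\qquad\imath(\mathbf v;\mathbf y|\mathbf u)\ge n[I(V;Y|U)-\gamma/2].\tag{6}$$
It then returns the $s$-index of the first such word.

**Lemma 1.** *The following hold, with $\Gamma$ averaged over $\mathcal C$.*

1. *With $\Gamma$-probability tending to one, $M$ accepts $\mathbf Y$ and returns $S$.*
2. *For any fixed codebook, any fixed template accepts $\mathbf Y\sim Q_Y^n$ with probability at most $8e^{-n(r-\gamma/2)}$.*
3. *$d_{\rm TV}(\Gamma_{SM\mathbf Z\mathcal C},\mathrm{unif}\times\Gamma_{M\mathbf Z\mathcal C})\to0$.*
4. *The density $f=d\Gamma_{\mathbf X|\mathcal C}/dQ_X^n$ satisfies $\Gamma(f(\mathbf X)>e^{n(t+\gamma)})\to0$. If $t=0$, then $\mathbb E\,d_{\rm TV}(\Gamma_{\mathbf X|\mathcal C},Q_X^n)\to0$.*

The proof is in Appendix A.

*2) Enrollment.* Given a tuple satisfying (2), let $Q$ be the corresponding Markov law, and include $\mathbf B$ in $\Gamma$. Choose
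$$t=0,\quad r=R_I,\quad a_2=I(V;Y|U),\quad a_1=I(U;Y)-r,\quad a_0=r+I(V;X)-I(V;Y).$$
Then (5) holds, since $I(V;X|U)\ge I(V;Y|U)$. The encoder draws the indices from their $\Gamma$-posterior given $\mathbf X$ and outputs $(M,S)$. By Lemma 1(4), the real law is within $o(1)$ of $\Gamma$. Hence statements 1 and 3 also hold for the real law.

To bound the leakage under $\Gamma$, data processing gives $I(\mathbf B;M,S|\mathbf Z,\mathcal C)\le nI(B;V|Z)$. Data processing, Lemma 1 and Fano's inequality give
$$I(\mathbf B;S|M,\mathbf Z,\mathcal C)\ge H(S|M,\mathbf Z,\mathcal C)-H(S|M,\mathbf Y,\mathcal C)\ge n(\kappa-2\gamma)-o(n).$$
Subtract these bounds and transfer $I(\mathbf B;M|\mathbf Z,\mathcal C)$ to the real law by (F2). In the real system this yields
$$I(\mathbf B;M,\mathbf Z|\mathcal C)\le n[I(B;V,Z)-\kappa+2\gamma]+o(n).$$
By Markov's inequality, some fixed codebook has vanishing error, vanishing secrecy distance, and leakage rate at most $I(B;V,Z)-\kappa+3\gamma$ for large $n$.

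Now suppose (3) holds. Put $\Lambda_1=\Lambda(R_I,R_C,R_S)$, $\Lambda_2=\Lambda(R_I,R_C,0)$ and $\Lambda_3=I(B;Z)$. Each user independently chooses one of three modes and records it in the template.

* With probability $\pi_1$, use the code above for a tuple satisfying (2) within $\gamma$ of $(R_I,R_C,\Lambda_1,R_S)$.
* With probability $\pi_2$, use the code above for such a tuple within $\gamma$ of $(R_I,R_C,\Lambda_2,0)$, and replace the key by a known constant.
* With probability $\epsilon$, store a blank template that accepts nothing, and output an independent uniform key.

The key alphabet is that of the first mode. If $\pi_1=0$, it can be as large as desired.

*3) Identification/Authentication.* The decoder looks for the unique user whose template accepts $\mathbf Y$, and outputs the corresponding key. Take $K=\lceil e^{n(R_I-2\gamma)}\rceil$. The other users' templates are independent of $\mathbf Y\sim P_Y^n$. By Lemma 1(2), the probability that any of them accepts tends to zero.

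Thus $\epsilon_n\le\epsilon+o(1)$ and $\delta_n\le\pi_2+o(1)\le\delta+o(1)$. The mode is independent of the source, so
$$L_n\le\pi_1\Lambda_1+\pi_2\Lambda_2+\epsilon\Lambda_3+O(\gamma).$$
Letting $\gamma\to0$ proves achievability.

**Converse.** We use two lemmas, proved in Appendices B and C.

**Lemma 2.** *Fix a code. Let $\tilde P$ be a law of $(T,S,\mathbf X,\mathbf Y,\mathbf Z)$ with $\mathbf Y-(T,S,\mathbf X)-\mathbf Z$. Assume that its $(\mathbf X,\mathbf Y)$- and $(\mathbf X,\mathbf Z)$-marginals have bounded densities with respect to the true ones, and that*
$$D_0=D(\tilde P_{T\mathbf X}\|P_{T\mathbf X}),\qquad D_Y=D(\tilde P_{\mathbf Y|TS\mathbf X}\|P^n_{Y|X}|\tilde P_{TS\mathbf X})$$
*and the analogous $D_Z$ are finite. Let $J$ be an independent uniform index in $[1:n]$, and set*
$$U=(J,T,Y_{J+1}^n,Z^{J-1}),\qquad V=(U,S),\qquad (X,Y,Z)=(X_J,Y_J,Z_J).\tag{7}$$
*This defines a test law $Q$ with $nc\le D_Y+D_Z$. Put $n\phi=H(W,S|\bar M,\mathbf Y)$. For some $r,t\ge0$, the triple $(Q,r,t)$ has cost $(D_0+D_Y+D_Z)/n$ and supports*
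$$\Big(\tfrac1n\log K-\phi,\ \ \tfrac1n\log|\mathcal M|+\phi,\ \ \tfrac1nI(\mathbf X;\bar M,\mathbf Z|W)+\phi,\ \ \tfrac1nH(S|T,\mathbf Z)-\phi\Big),\tag{8}$$
*where all quantities are computed under $\tilde P$.*

**Lemma 3.** *Fix $p>0$. Let $\mu_n,\mu_n'$ be laws of $(A,X,Y)$, where the alphabet of $A$ may depend on $n$. Suppose that both sequences satisfy*
$$\mu_{XY}\le P_{XY}/p,\qquad D(\mu_{Y|AX}\|P_{Y|X}|\mu_{AX})\to0,$$
*and that their $(A,X)$-marginals are at total variation distance $o(1)$. Then $h_{\mu_n}(Y|A)-h_{\mu'_n}(Y|A)\to0$. The same holds with $Z$ in place of $Y$.*

*Step 1: Three events.* Take codes achieving $(R_I,R_C,L,R_S)$. Given $\mathbf X$, draw fresh copies $\mathbf Y'\sim P_{Y|X}^n$ and $\mathbf Z'\sim P_{Z|X}^n$, independently of each other and of everything else. Let $\mathcal D=\{g(\bar M,\mathbf Y')=(W,S)\}$. Using an independent coin, let the event $\mathcal E$ occur with conditional probability
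$$\min\Big\{1,\ \frac1{|\mathcal S|\,P(S|T,\mathbf Z')}\Big\}.$$
Then $\mathbb P(\mathcal D)\ge1-\epsilon_n$ and $\mathbb P(\mathcal E)\ge1-\delta_n$, and
$$\mathbb P(S=s,\mathcal E\mid T,\mathbf Z')\le1/|\mathcal S|\quad\text{for all }s.\tag{9}$$

Put $G_1=\mathcal D\cap\mathcal E$, $G_2=\mathcal D\setminus\mathcal E$ and $G_3=\mathcal D^c$. Conditional entropy is at least minus the logarithm of the optimal guessing probability, so (9) gives
$$H(S|T,\mathbf Z',G_1)\ge\log|\mathcal S|+\log\mathbb P(G_1).\tag{10}$$

Pass to a subsequence on which $\mathbb P(G_j)\to p_j$ and, when $p_j>0$, $\frac1nI(\mathbf B;\bar M,\mathbf Z|W,G_j)\to\ell_j$. By (F1),
$$L\ge\sum_{j:\,p_j>0}p_j\ell_j,\qquad p_1\ge\pi_1,\qquad p_1+p_2\ge\pi_1+\pi_2.\tag{11}$$
Also $\Lambda_1\ge\Lambda_2\ge\Lambda_3$, because $\kappa\le I(B;V|U,Z)$ in (2). It therefore suffices to prove $\ell_j\ge\Lambda_j$ whenever $p_j>0$.

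Fix such a $j$, and choose $p>0$ with $\mathbb P(G_j)\ge p$ for large $n$. From now on all quantities are conditioned on $G_j$. The conditioned law has density at most $1/p$. Since $G_j$ was defined from the copies, $(\mathbf B,\mathbf Y,\mathbf Z)$ given $(T,S,\mathbf X)$ is still the output of $P^n_{BYZ|X}$.

For $j=3$, the law of large numbers in $L^1$ gives
$$I(\mathbf B;\mathbf Z|W)=h(\mathbf Z|W)+\mathbb E\sum_i\imath_P(B_i;Z_i)\ge\log p+nI(B;Z)-o(n).$$
Hence $\ell_3\ge\Lambda_3$. For the rest of the proof, let $j\in\{1,2\}$.

*Step 2: Removing the copies.* For every function $\Theta$ of $(T,S)$, we claim that
$$h(\mathbf Y'|\Theta)=h(\mathbf Y|\Theta)+o(n),\qquad h(\mathbf Z'|\Theta)=h(\mathbf Z|\Theta)+o(n).\tag{12}$$
By (F3), the first difference equals $n[h(Y'_J|A)-h(Y_J|A)]$, where $A=(J,\Theta,Y'_{J+1},\dots,Y'_n,Y^{J-1})$.

Given $(A,X_J)$, the variable $Y_J$ has law $P_{Y|X}$. The conditional divergence of $Y'_J$ from $P_{Y|X}$ is at most $\frac1n\log\frac1p$. This follows from convexity and the chain rule, because $\mathbf Y'$ and $\mathbf Y$ are independent given $(T,S,\mathbf X)$. Lemma 3 now proves the first claim, and the second is proved in the same way.

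We have
$$H(W,S|\bar M,\mathbf Y)=H(W,S|\bar M)-h(\mathbf Y|\bar M)+h(\mathbf Y|T,S),$$
and the same expression with $\mathbf Y'$ is zero. So (12) gives $H(W,S|\bar M,\mathbf Y)=o(n)$. Likewise, (10) and (12) give $H(S|T,\mathbf Z)\ge\log|\mathcal S|-o(n)$ when $j=1$.

*Step 3: Single-letterization.* Apply Lemma 2 with $D_Y=D_Z=0$ and $D_0\le\log\frac1p$. For this application we may take $Y_i$ and $Z_i$ independent given $X_i$. Their coupling affects neither (8) nor the laws of $(V,X,Y)$ and $(V,X,B_J,Z)$, since $V$ contains at most one of them for each $i$.

We obtain laws $Q$ with the true channel from $X$ to $(B,Y,Z)$, where $B=B_J$. They satisfy $Q_X\le P_X/p$ and $d+t+\phi\to0$. By (4), the identification and compression inequalities in (2) hold up to $o(1)$. So does the key inequality, with $R_S$ replaced by $0$ when $j=2$.

For the leakage, $Y_{i+1}^n$ is generated from $B_{i+1}^n$, so
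$$h(\mathbf B|T,S,\mathbf Z)\le\sum_ih(B_i|T,S,Z^i,B_{i+1}^n)\le nh(B|V,Z)\le-nI(B;V,Z).$$
Using $h(\mathbf B|W)\ge\log p$ and $H(S|T,\mathbf Z)\le n(\kappa+\phi)$, we get
$$I(\mathbf B;\bar M,\mathbf Z|W)\ge h(\mathbf B|W)-h(\mathbf B|T,S,\mathbf Z)-H(S|T,\mathbf Z)\ge n[I(B;V,Z)-\kappa]-o(n).$$

*Step 4: Restoring the source marginal.* By Pinsker's inequality, $\tau=d_{\rm TV}(Q_X,P_X)\to0$. Define $Q'$ by drawing $(B,X,Y,Z)\sim P$. With probability $\min\{1,dQ_X/dP_X\}$, draw $V$ from $Q_{V|X}$. Otherwise set $U=V=*$, a new symbol.

The laws $Q$ and $Q'$ are mixtures with a common component of weight $1-\tau$, and $V$ is constant in the other component of $Q'$. Applying (F1) twice shows that $I(V;X)$ and $I(V;B)$ increase by at most $o(1)$ in passing from $Q$ to $Q'$.

By Lemma 3, $h(Y|A)$ and $h(Z|A)$ change by $o(1)$ for $A\in\{\emptyset,U,V\}$. The term $h(Z|B)=-\mathbb E\,\imath_P(B;Z)$ also changes by $o(1)$, because $Q_{BZ}\le P_{BZ}/p$ and $Q_{BZ}\to P_{BZ}$ in total variation. Finally,
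$$I(B;V,Z)=I(V;B)+h(Z|V)-h(Z|B).$$
So all four inequalities hold for $Q'$ up to $o(1)$, with $\ell_j$ in place of $L$. Remark 2 and the closedness of $\mathcal R_1$ give $\ell_j\ge\Lambda_j$. ∎

### C. Binary Example

Let $B=X$ be a uniform bit. Let $Y$ be $X$ erased with probability $p\in(0,1)$, and let $Z$ be $Y$ erased with probability $q\in(0,1)$. Take $R_I=0$ and $\epsilon+\delta<1$. Substituting the evaluation of $\mathcal R_1$ from [1, Section II-C] into (3) gives, in bits,
$$R_S\le q(1-p),\qquad R_C\ge\frac{pR_S}{q(1-p)},\qquad L\ge(1-p)(1-q)+(1-\epsilon-\delta)\frac{pR_S}{q(1-p)}.$$
Tolerating errors thus reduces the leakage, while the storage and key constraints are unchanged.

## III. The Exponent of the Success Probability

### A. Problem Formulation

In this section $B=X$. We ask for the largest probability of an event on which the system meets its specification.

**Definition 4.** The region $\mathcal F$ consists of the tuples $(R_I,R_C,L,R_S,F)\in\mathbb R_+^5$ for which there are codes satisfying (1) and events $G_n\subseteq\{(\hat W,\hat S)=(W,S)\}$ such that
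$$\limsup\tfrac1n\log\tfrac1{\mathbb P(G_n)}\le F,\qquad\limsup\tfrac1nI(\mathbf X;\bar M,\mathbf Z|W,G_n)\le L,\qquad\liminf\tfrac1nH(S|T,\mathbf Z,G_n)\ge R_S .$$
The events may involve additional randomness.

The region $\mathcal F$ is closed. Let $\mathcal F^*$ be the closure of the set of $(\mathbf R,F)\in\mathbb R_+^5$ such that $\mathbf R=(R_I,R_C,L,R_S)$ is supported by a triple of cost at most $F$.

### B. Results

**Theorem 2.**

*(a) If $(\mathbf R,F)\in\mathcal F$, then $(\mathbf R,2F)\in\mathcal F^*$. If $Y-X-Z$, then $\mathcal F\subseteq\mathcal F^*$.*

*(b) For finite alphabets, $(\mathbf R,F)\in\mathcal F^*$ implies $\mathrm{dist}(\mathbf R,\mathcal R_1)\le C(\sqrt F+F)$, where $C$ depends only on the alphabet sizes.*

*(c) Suppose $Y-X-Z$. Then $\mathcal F$ and $\mathcal F^*$ coincide in each of the following cases:*

1. *$Z$ is constant.*
2. *The constraints on $R_C$ and $L$ are deleted from both definitions.*
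3. *The alphabets are finite, any two rows of $P_{Y|X}$ have intersecting supports, and we restrict to $F<\theta R_S^2$, where $\theta>0$ is a constant depending on the source.*

The condition $Y-X-Z$ says that the two measurements have independent noise. Case 1 is the model of [2] with a storage constraint. Case 2 includes one-way key agreement against a non-degraded eavesdropper. Case 3 keeps all four constraints and covers a neighborhood of $(\mathbf R,0)$ whenever $R_S>0$.

**Corollary 1.** *For finite alphabets there is $c_0>0$ with the following property. If a code of any length $n$ has $\frac1n(\log K,\log|\mathcal M|,\log|\mathcal S|)$ at distance $\rho$ from the projection of $\mathcal R_1$ onto $(R_I,R_C,R_S)$, then*
$$\epsilon_n+\delta_n\ge1-e^{-c_0n\min\{\rho,\rho^2\}}.$$

In particular, fixed levels with $\epsilon+\delta<1$ improve these three rates by at most $O(n^{-1/2})$.

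*Proof of Theorem 2 and Corollary 1.*

**Achievability.** Assume $Y-X-Z$. Take a test law and parameters satisfying (5). We may assume $Y-(V,X)-Z$ under $Q$, since this changes none of the relevant quantities. We first show that
$$\big(r+d+t,\ \ a_0,\ \ a_0+a_1+I(V,X;Z|U),\ \ [a_2-I(V;Z|U)]^+,\ \ d+c+t\big)\in\mathcal F.\tag{13}$$

Give each user an independent codebook as in Lemma 1. Put $\beta=e^{-n(d+t+2\gamma)}$ and $f^*=d\Gamma_{\mathbf X|\mathcal C}/dP_X^n$. On input $\mathbf x$, a user is *active* with probability $\min\{1,\beta f^*(\mathbf x)\}$, and then draws its indices from the $\Gamma$-posterior. Otherwise it stores a blank template. Each user is active with probability at most $\beta$. Take $K=\lceil\beta^{-1}e^{n(r-\gamma)}\rceil$, and use the decoder of Section II.

Consider the ideal system in which user $W$ follows $\Gamma$ and the other users behave as in the real system. Averaged over the codebooks, $\mathbf Y\sim Q_Y^n$ is independent of the other users. By Lemma 1(2), one of them accepts with probability at most $8(K-1)\beta e^{-n(r-\gamma/2)}\to0$.

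Let $\Omega$ be the event that the following all hold:

* decoding is correct;
* $f^*(\mathbf X)\le1/\beta$;
* $dQ^n_{YZ|VX}/dP^n_{YZ|X}\le e^{n(c+\gamma)}$.

By Lemma 1 and the law of large numbers, $\Omega$ has ideal probability tending to one. The ideal leakage satisfies
$$I(\mathbf X;M,\mathbf Z|\mathcal C)\le H(M,M')+I(\mathbf X;\mathbf Z|M,M',\mathcal C)\le\log(N_0N_1)+nI(V,X;Z|U).$$
By Markov's inequality, we can fix codebooks for which this bound holds up to $n\gamma$, the ideal probability of $\Omega$ tends to one, and the secrecy distance tends to zero. All three are averaged over $W$.

On the event that user $W$ is active, the real law of its indices and $\mathbf X$ is $\min\{\beta,1/f^*\}\,\Gamma$. Hence, on $\Omega$, the real law is at least $\beta e^{-n(c+\gamma)}$ times the ideal law. Using an independent coin, we therefore obtain a real event $G_n$ of probability $(1-o(1))\beta e^{-n(c+\gamma)}$ whose conditional law is the ideal law given $\Omega$.

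By (F1) and (F2), conditioning on $\Omega$ increases the leakage and decreases the key's conditional entropy by at most $o(n)$. Letting $\gamma\to0$ proves (13).

Now let $(Q,r,t)$ support $\mathbf R$ at cost at most $F$. We choose the parameters in each case.

*Case 1.* Use (13) with $U$ replaced by a constant, and with
$$a_1=0,\qquad a_2=I(V;Y)-r,\qquad a_0=[r+I(V;X)-I(V;Y)-t]^+.$$
Since $r\le I(U;Y)$ for the original $U$, (4) gives $a_2\ge R_S$ and $a_0\le\min\{R_C,L\}$.

*Case 2.* Take $a_1=0$, $a_2=I(V;Y|U)$ and $a_0=I(V;X)$.

*Case 3.* Let $\eta<1$ be the largest total variation distance between two rows of $P_{Y|X}$. Every chain $(U,V)-X-Y$ through this channel satisfies $I(V;Y|U)\le\eta I(V;X|U)$ [18]. Apply this to $P_{XYZ}Q_{V|X}$, and return to $Q$ by (14) below. With $C'$ depending only on the alphabet sizes,
$$I(V;X|U)-I(V;Y|U)\ge(1-\eta)R_S-C'\sqrt F.$$
Since $R_S\le\log|\mathcal Y|$, the right side is at least $F\ge t$ when $F<\theta R_S^2$ and $\theta$ is small enough. Consequently,
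$$b:=I(V;X)-I(V;Y|U)-t\ge I(U;X).$$
Choose $a_2=I(V;Y|U)$, $a_1=\min\{b,I(U;Y)-r\}$ and $a_0=b-a_1$. Then (5) holds, and
$$a_0=[r+I(V;X)-I(V;Y)-t]^+\le R_C,\qquad b+I(V,X;Z|U)=I(X;V,Z)-\kappa-t\le L.$$

In each case, taking closures proves the inclusion of $\mathcal F^*$ in $\mathcal F$.

**Converse.** Given $G_n$, let $\tilde P$ have the same $(T,S,\mathbf X,\mathbf Y)$- and $(T,S,\mathbf X,\mathbf Z)$-marginals as $\mathbb P(\cdot|G_n)$, with $\mathbf Y-(T,S,\mathbf X)-\mathbf Z$. Then $\phi=0$ in Lemma 2.

By the chain rule, both $D_0+D_Y$ and $D_0+D_Z$ are at most $-\log\mathbb P(G_n)$. If $Y-X-Z$, the reference channel is a product, and the same bound holds for $D_0+D_Y+D_Z$. Lemma 2 proves (a) and the remaining inclusions in (c).

For (b), let $\Xi$ take $k$ values. For two laws $\mu,\mu'$ of $(A,\Xi)$, Appendix C shows that
$$|H_\mu(\Xi|A)-H_{\mu'}(\Xi|A)|\le4\sqrt{k\,D(\mu\|\mu')}.\tag{14}$$
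Compare $Q$ with $P_{XYZ}Q_{V|X}$, defining $Q_{V|X}$ arbitrarily where $Q_X=0$. The divergence is at most $F$ on each of $(V,X,Y)$ and $(V,X,Z)$. So every information term in (4) changes by $O(\sqrt F)$. Since $d+t\le F$, Remark 2 proves (b).

For the corollary, suppose $\epsilon_n+\delta_n<1$ and put $F=-\frac1n\log(1-\epsilon_n-\delta_n)$. Apply the preceding converse to $(\mathbf Y',\mathbf Z')$ and the event $G_1$ of Section II. By (10) and (b), $\rho\le C(\sqrt F+F)+F$. ∎

**Remark 3 (Total variation).** Theorem 2 also determines the exponent for the usual joint criterion. Let $1-\omega_n$ be the total variation distance from the law of $(T,\mathbf Z,S,\hat W,\hat S)$ to the nearest law with correct decoding and a uniform key independent of $(T,\mathbf Z)$. Drop the constraint on $L$. In Cases 1 and 2, $\omega_n\ge e^{-n(E+o(1))}$ is achievable with $\frac1n\log|\mathcal S|\ge R_S-o(1)$ exactly when $(R_I,R_C,[R_S-E]^+,E)$ lies in $\mathcal F^*$.

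Indeed, the overlap of the two laws defines an event of probability $\omega_n$ on which $H(S|T,\mathbf Z)\ge\log|\mathcal S|+\log\omega_n$. Conversely, embedding the nearly uniform key from (13) in $\mathcal S$ gives $\omega_n\ge(1-o(1))\min\{\mathbb P(G_n),N_S/|\mathcal S|\}$.

**Remark 4 (A restriction in (c) is necessary).** Let $X=Z$ and $Y$ be independent uniform bits. Taking $Q_{XYZ}=P_{XYZ}$, $U$ constant and $V=Y$ shows that $(0,0,0,\log2,\log2)\in\mathcal F^*$. However, any codes for these rates satisfy, given $G_n$,
$$H(\mathbf X|W)=o(n),\qquad H(\mathbf Y|\mathbf X,T,S)=H(\mathbf Y|\mathbf X,T)-H(S|T,\mathbf Z)=o(n).$$
Hence $D_0+D_Y\ge2n\log2-o(n)$, which forces $F\ge2\log2$.

## IV. Secure Identification/Authentication

### A. Problem Formulation

Let $B=X$ and let the alphabets be finite. An impostor submits a sequence $\tilde{\mathbf y}(\bar M,\mathbf Z)$. A *false acceptance* occurs if the decoder then outputs $(w',S(w'))$ for some user $w'$. Theorem 2 of [1] states that $\mathcal R_1$ remains the achievable region when $R_S$ is replaced by the exponent $E$ of the maximum false acceptance probability.

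### B. Results

**Proposition 1.** *Let $X=Y$ be a uniform bit, and let $Z$ be $X$ erased with probability $1/2$. Every sequence of codes with $\epsilon_n\to0$ has $E\le\log\frac43$. This is smaller than the value $\frac12\log2$ given by [1, Theorem 2] with $U$ constant and $V=X$.*

*Proof.* Fill the erasures with fair bits. The result equals $\mathbf Y$ with probability $(3/4)^n$, and this event is independent of $(T,S,\mathbf Y)$. The impostor therefore succeeds with probability at least $(3/4)^n(1-\epsilon_n)$. Some deterministic filling does at least as well. ∎

The gap is in step (b) of the achievability proof of [1, Theorem 2]. That step sums conditional probabilities over $z^n$, although the conditioning event itself depends on $z^n$. The formula becomes correct if a rare event is excluded.

Call $E$ a *typical* false acceptance exponent if there are events $G_w$ with $\min_w\mathbb P(G_w|W=w)\to1$ such that, uniformly over $w$ and over impostors,
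$$\mathbb P(\text{false acceptance},\,G_w\mid W=w)\le e^{-n(E-o(1))}.$$

**Theorem 3.** *The set of $(R_I,R_C,L,E)$ achievable with (1), $\epsilon_n\to0$, $\limsup L_n\le L$ and typical false acceptance exponent $E$ is $\mathcal R_1$.*

*Proof.* **Achievability.** Take codes from Theorem 1 with $\epsilon=\delta=0$ and $R_S=E$. Make the decoder reject any output $(w',s)$ for which $\mathbb P(S(w')=s\mid M(w'))>2/|\mathcal S|$. This adds at most $2\delta_n$ to the error probability.

Let $G_w$ be the event $\mathcal E$ of Section II, defined with $\mathbf Z$ in place of $\mathbf Z'$. Condition on $W=w$ and $(\bar M,\mathbf Z)$. An output naming $w$ succeeds jointly with $G_w$ with probability at most $1/|\mathcal S|$, by (9). An output naming $w'\ne w$ succeeds with probability at most $2/|\mathcal S|$, since $S(w')$ depends on the conditioning only through $M(w')$.

**Converse.** Let $G$ be the intersection of $G_W$ with correct decoding, so that $\mathbb P(G)\to1$. Given $\bar M$, an impostor can induce every output that occurs on $G$. Hence
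$$\mathbb E\max_s\mathbb P(S=s,G\mid T,\mathbf Z)\le e^{-n(E-o(1))},$$
and so $H(S|T,\mathbf Z,G)\ge nE-o(n)$. Together with (F1), this gives $(R_I,R_C,L,E,0)\in\mathcal F$. Theorem 2(a) and (b) place the tuple in $\mathcal R_1$. ∎

## V. Conclusion

We determined the identification-compression-leakage-key region at all error and secrecy levels, for general alphabets and noisy enrollment. For $\epsilon+\delta<1$ only the leakage constraint changes, and it is an average over three operating modes. We have not determined the exact success exponent outside the cases of Theorem 2(c), or the false acceptance exponent when no event is excluded.

## Appendix A: Proof of Lemma 1

Put $N_2=N_SN'$. The definitions give
$$N_2\ge e^{n(a_2-\gamma)},\quad N_2-1\le4e^{n(a_2-\gamma)},\quad N_2\le4e^{na_2},\quad N_1-1\le e^{n(a_1-\gamma)},\quad N_1\le2e^{na_1}.$$

The selected word satisfies (6) with probability tending to one, by the law of large numbers. By Markov's inequality and a union bound, the probability that another word with first index $M$ satisfies (6) is at most
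$$(N_2-1)e^{-n[I(V;Y|U)-\gamma/2]}+(N_1-1)N_2e^{-n[I(V;Y)-\gamma/2]}.$$
This tends to zero by (5), which proves statement 1. For statement 2, the acceptance probability is at most $N_1N_2e^{-n[I(V;Y)-\gamma/2]}\le8e^{-n(r-\gamma/2)}$.

For statement 4, condition on the selected indices, the selected words and $\mathbf X$. Averaging over the other words shows that the conditional mean of $f=f(\mathbf X)$ is at most
$$1+\frac{e^{\imath(\mathbf U;\mathbf X)}}{N_0N_1}+\frac{e^{\imath(\mathbf V;\mathbf X)}}{N_0N_1N_2}=1+e^{nt}\xi_n .$$
By (5), $\xi_n\to0$ in probability. Markov's inequality gives the first assertion.

Now let $t=0$. Since $\mathbb E_\Gamma[1/f]\le1$, for every $\eta>0$ we have
$$\mathbb E_\Gamma\big[(f+1/f-2)\,1\{\xi_n\le\eta\}\big]\le\eta+\Gamma(\xi_n>\eta).$$
Thus $f\to1$ in probability. The expected total variation distance equals $\mathbb E_\Gamma[1-1/f]^+$, so it tends to zero.

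Statement 3 is trivial if $\sigma=0$. Otherwise $N'\ge e^{n[I(V;Z|U)+\gamma]}$. Apply the same argument to the density of $\Gamma_{\mathbf Z|MM'S\mathcal C}$ with respect to $Q^n_{Z|U}(\cdot|\mathbf U)$. Its conditional mean is at most $1+e^{\imath(\mathbf V;\mathbf Z|\mathbf U)}/N'$. Hence the law of $(S,M,\mathbf Z,\mathcal C)$ is within $o(1)$ of a law in which $S$ is uniform and independent of the rest. The triangle inequality completes the proof. ∎

## Appendix B: Proof of Lemma 2

Write $V_0=(T,S)$. The bounded densities and the finiteness of $I(X;Y)$ and $I(X;Z)$ make $h(\mathbf X,\mathbf Y)$ and $h(\mathbf X,\mathbf Z)$ finite. Since $V_0$ is finite-valued and $\mathbf Y-(V_0,\mathbf X)-\mathbf Z$, the quantity $h(\mathbf X,\mathbf Y,\mathbf Z|V_0)$ is finite too. So is every entropy below.

*Cost.* Put
$$e_Y=nh(Y|V,X)-h(\mathbf Y|V_0,\mathbf X),\qquad e_Z=nh(Z|V,X)-h(\mathbf Z|V_0,\mathbf X).$$
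The Markov chain gives
$$h(Y_i|V_0,X_i,Y_{i+1}^n,Z^{i-1})\ge h(Y_i|V_0,\mathbf X,Y_{i+1}^n).$$
Summing over $i$ shows $e_Y\ge0$, and similarly $e_Z\ge0$. Expanding the divergences gives $D_Y+D_Z=nc+e_Y+e_Z$. Also $D_0\ge-h(\mathbf X|W)\ge nd$. Define
$$nt=D_0-nd+e_Y+e_Z\ge0,\qquad nr=I(W;\mathbf Y|\bar M).$$
The cost is then as claimed.

We also need the following comparison:
$$h(\mathbf X|V_0,\mathbf Y)+h(\mathbf Z|V_0,\mathbf X)=h(\mathbf X,\mathbf Z|V_0,\mathbf Y)\le nh(X,Z|V,Y)\le nh(X|V,Y)+nh(Z|V,X).$$
The first inequality is the forward chain rule followed by dropping conditions. Together with its mirror image, which uses the backward chain rule, this gives
$$h(\mathbf X|V_0,\mathbf Y)\le nh(X|V,Y)+e_Z,\qquad h(\mathbf X|V_0,\mathbf Z)\le nh(X|V,Z)+e_Y.\tag{15}$$

*Identification rate.* We have
$$nr\le nh(Y)-h(\mathbf Y|T)\le nI(U;Y).\tag{16}$$
Under $P$, the index $W$ is uniform and independent of $\bar M$. Therefore
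$$D_0\ge\log K-H(W|\bar M)\ge\log K-nr-n\phi .$$
Since $D_0\le n(d+t)$, this gives $\frac1n\log K-\phi\le r+d+t$.

*Key rate.* Applying (F3) with $\Theta=T$ and with $\Theta=V_0$ yields
$$H(S|T,\mathbf Z)\le I(S;\mathbf Y|T)-I(S;\mathbf Z|T)+n\phi=n(\kappa+\phi).\tag{17}$$

*Compression rate.* Let $\nu$ be the law of $T$ in which $W$ is uniform, $M(W)$ is uniform, and the other templates have their true laws. Encoder probabilities are at most one, so $P_{T\mathbf X}\le|\mathcal M|\,\nu\times P_X^n$. Hence
$$\log|\mathcal M|\ge-h(\mathbf X|T)-D_0 .$$
Next, $I(S;\mathbf X|T)\le H(S|T)\le I(S;\mathbf Y|T)+n\phi$. With (15), this gives
$$\begin{aligned}h(\mathbf X|T)-h(\mathbf Y|T)-n\phi&\le h(\mathbf X|V_0)-h(\mathbf Y|V_0)\\&=h(\mathbf X|V_0,\mathbf Y)-h(\mathbf Y|V_0,\mathbf X)\\&\le n[h(X|V)-h(Y|V)]+e_Y+e_Z.\end{aligned}$$
Combining these bounds with the first inequality of (16) and with $-h(X|V)=I(V;X)+d$, we obtain
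$$\log|\mathcal M|+n\phi\ge n[r+I(V;X)-I(V;Y)-t].$$

*Leakage rate.* By (15), (17) and $-h(X|V,Z)=I(X;V,Z)+d$,
$$\begin{aligned}I(\mathbf X;\bar M,\mathbf Z|W)&\ge h(\mathbf X|W)-h(\mathbf X|V_0,\mathbf Z)-H(S|T,\mathbf Z)\\&\ge-D_0-e_Y+n[I(X;V,Z)+d-\kappa-\phi]\\&\ge n[I(X;V,Z)-\kappa-t-\phi].\end{aligned}$$
This proves all the inequalities in (4). ∎

## Appendix C: Continuity Estimates

*Proof of Lemma 3.* Fix $\lambda\ge1$, and split
$$u\log u=u\log\min\{u,\lambda\}+u\,[\log(u/\lambda)]^+ .$$
This splits $-h_\mu(Y|A)=D(\mu_{AY}\|\mu_A\times P_Y)$ into two integrals.

The second function is convex and nonnegative. By data processing, its integral is at most the corresponding integral with $(A,X)$ in place of $A$. That in turn is at most
$$\mathbb E_\mu\Big[\log\frac{d\mu_{Y|AX}}{dP_{Y|X}}\Big]^++\mathbb E_\mu[\imath_P(X;Y)-\log\lambda]^+\le\Delta+\sqrt{\Delta/2}+\frac1p\,\mathbb E_P[\imath_P(X;Y)-\log\lambda]^+ .$$
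Here $\Delta\to0$ is the conditional divergence in the hypothesis. We used Pinsker's inequality and the fact that the negative part of a log-likelihood ratio has mean at most the total variation distance. The last term tends to zero as $\lambda\to\infty$, because $I(X;Y)<\infty$.

The first integral is $\int\psi(a,b)$, where $a,b$ are densities of $\mu_{AY}$ and $\mu_A\times P_Y$, and $\psi(a,b)=a\log\min\{a/b,\lambda\}$. This function extends continuously to $[0,\infty)^2$ and is homogeneous of degree one. For every $\eta>0$, it is therefore within $\eta(a+b)$ of a Lipschitz homogeneous function. So the first integral is uniformly continuous in total variation, regardless of the alphabet of $A$.

The hypotheses and Pinsker's inequality give $d_{\rm TV}(\mu_n,\mu'_n)\to0$. Let $n\to\infty$ and then $\lambda\to\infty$. ∎

*Proof of (14).* For $a\in\mathbb R_+^k$, put $q_i=a_i^2/\|a\|_2^2$ and $\Psi(a)=-\sum_ia_i^2\log q_i$. Then $\partial_i\Psi=-2a_i\log q_i$. Since $q\log^2q\le1$ on $[0,1]$, we have $\|\nabla\Psi\|_2\le2\sqrt k\,\|a\|_2$. Thus
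$$|\Psi(a)-\Psi(a')|\le2\sqrt k\,(\|a\|_2+\|a'\|_2)\,\|a-a'\|_2 .$$
Now $H_\mu(\Xi|A)$ is the integral over $A$ of $\Psi$ applied to the vector of square roots of the joint density. The Cauchy–Schwarz inequality and $\int(\sqrt{d\mu}-\sqrt{d\mu'})^2\le D(\mu\|\mu')$ give (14). ∎

## References

[1] K. Kittichokechai and G. Caire, "Secret key-based identification and authentication with a privacy constraint," arXiv:1508.01295, 2015. Theorem numbers and proof steps refer to this version.

[2] T. Ignatenko and F. M. J. Willems, "Fundamental limits for privacy-preserving biometric identification systems that support authentication," *IEEE Trans. Inf. Theory*, vol. 61, no. 10, 2015.

[3] O. Günlü, K. Kittichokechai, R. F. Schaefer, and G. Caire, "Controllable identifier measurements for private authentication with secret keys," arXiv:1804.01430.

[4] V. Yachongka and H. Yagi, "Identification, secrecy, template, and privacy-leakage of biometric identification system under noisy enrollment," arXiv:1902.01663; "Fundamental limits of biometric identification systems with strong secrecy," arXiv:2002.05100.

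[5] V. Yachongka, H. Yagi, and Y. Oohama, "Biometric identification systems with noisy enrollment for Gaussian source," arXiv:2010.10799; "Secret key-based authentication with passive eavesdropper for scalar Gaussian sources," arXiv:2202.10018.

[6] H. Tyagi and S. Watanabe, "Strong converse using change of measure arguments," arXiv:1805.04625.

[7] E. Graves and T. F. Wong, "Wiretap channel capacity: Secrecy criteria, strong converse, and phase change," arXiv:1701.07347.

[8] L. Zhou, V. Y. F. Tan, L. Yu, and M. Motani, "Exponential strong converse for content identification with lossy recovery," arXiv:1702.06649.

[9] D. Takeuchi and S. Watanabe, "Tight exponential strong converse for source coding problem with encoded side information," arXiv:2209.10275.

[10] S. Watanabe, "Tight exponential strong converses for lossy source coding with side-information and distributed function computation," arXiv:2504.16380.

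[11] H.-C. Cheng, C. Hirche, and M. Tomamichel, "The exact strong converse exponent for private communication over quantum channels," arXiv:2609.38144.

[12] W. Gu and M. Effros, "A strong converse for a collection of network source coding problems," *Proc. IEEE ISIT*, 2009.

[13] Y. Oohama, "Exponent function for source coding with side information at the decoder at rates below the rate distortion function," arXiv:1601.05650.

[14] P. Cuff, "Distributed channel synthesis," *IEEE Trans. Inf. Theory*, vol. 59, no. 11, 2013.

[15] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," *IEEE Trans. Inf. Theory*, vol. 62, no. 7, 2016.

[16] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed., Cambridge University Press, 2011.

[17] I. Csiszár and P. Narayan, "Common randomness and secret key generation with a helper," *IEEE Trans. Inf. Theory*, vol. 46, no. 2, 2000.

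[18] J. E. Cohen, Y. Iwasa, G. Rautu, M. B. Ruskai, E. Seneta, and G. Zbaganu, "Relative entropy under mappings by stochastic matrices," *Linear Algebra Appl.*, vol. 179, 1993.
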